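\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathbf B}
\newcommand{\Q}{\mathbf Q}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{The energy principle, retracing flux tubes, and linearly stable tokamaks with no energy barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the energy principle of ideal magnetohydrodynamics does not guarantee a local minimum of the energy. There is a smooth tokamak equilibrium with coercive second variation from which the energy strictly decreases along a curve in its affine coadjoint orbit. The fields on this curve tend to the equilibrium in $C^\beta$ for every $\beta<1$. The cause is a new necessary condition for a minimum, which is stronger than the ballooning criterion at arbitrarily small amplitude. In the $s$--$\alpha$ model, for every positive shear, this condition fails at all sufficiently large pressure gradients, although these lie in the second region of linear stability.
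\end{abstract}

\section{Introduction}

A perfectly conducting gas in a bounded domain $\cD\subset\mathbb R^3$ obeys the equations of \textit{ideal magnetohydrodynamics}
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\rho\left(\partial_t\uu+\nabla_\uu\uu\right)=-\nabla p+\curl\B\times\B,\\[1mm]
\partial_t\B=\curl(\uu\times\B),\qquad \dv\B=0,\\[1mm]
\partial_t\rho+\dv(\rho\uu)=0,\qquad \partial_tS+\dv(S\uu)=0.
\end{array}\right.
\end{equation}
Here $\rho$ and $S$ are the densities of mass and entropy, $p=\rho^\gamma e^{S/\rho}$ with $\gamma>1$, and $\uu,\B$ are tangent to the wall $\partial\cD$. Write $Z=(\rho,S,\B)$ and let $\mu$ be the volume form. The conserved energy is
\[
\mathcal E=\frac12\int_\cD\rho|\uu|^2\mu+W(Z),\qquad W(Z)=\int_\cD\Big(\frac p{\gamma-1}+\frac12|\B|^2\Big)\mu .
\]

The Poisson bracket of \eqref{MHD} is due to \citet{MG}. It was derived by semidirect product reduction in \citet{MRW} and, together with its Yang-Mills extension, by affine Lie-Poisson reduction in \citet{GBR}. Reduction also identifies the symplectic leaves. A diffeomorphism $\eta$ acts on $Z$ by pushing forward $\rho\mu$, $S\mu$ and $\mathbf i_\B\mu$, and the states at rest $\eta\cdot Z$, with their transported potentials, lie on one affine coadjoint orbit. The static equilibria, $\curl\B\times\B=\nabla p$, are the critical points of $W$ under this action.

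The \textit{energy principle} of \citet{BFKK} tests an equilibrium by the sign of the second variation $\delta W$ on its orbit. To go from this linear test to nonlinear stability by the Hamiltonian method, as in \citet{HMRW}, one needs a true local minimum. The question is therefore whether a positive $\delta W$ produces one.

It is known that the minimum can be shallow. \citet{PS} and \citet{CA} found instabilities with a finite amplitude threshold near marginal stability. The flux tube model of \citet{CCHW} predicts that linearly stable tokamaks and stellarators can be \textit{metastable}; see \citet{HCBW} and \citet{Chu}. In that picture finite displacements lower the energy, but infinitesimal ones do not. In elasticity, \citet{BM} showed that a positive second variation does not imply a minimum, using competitors whose strains are not uniformly close to the equilibrium strain.

We show here that in magnetohydrodynamics there may be no barrier at all, even among states whose density, pressure and magnetic field are uniformly close to equilibrium. We use the thin flux tube of \citet{CCHW}, which slides along a sheet of field lines. \citet{HCBW} and \citet{Chu} point out that the shape of this sheet is arbitrary. On any fixed smooth sheet, small displacements see only the linear ballooning form of \citet{CHT78,CHT79}. The new point is to bend the sheet on the scale of the displacement itself. The bending then survives in the limit of zero amplitude, and it can reverse the sign of the energy.

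\paragraph{Formal stability and descent curves.} Let $Z_e$ be a smooth static equilibrium and put $\omega=\mathbf d\B^\flat$, so that $\mathbf i_\B\omega=\mathbf dp$. For a smooth vector field $\xi$ tangent to the wall, let $\Q=\curl(\xi\times\B)$. The second variation is
\begin{equation}\label{dW}
\delta W(\xi)=\int_\cD\Big(|\Q|^2+\omega(\xi,\Q)+(\xi\cdot\nabla p)\dv\xi+\gamma p(\dv\xi)^2\Big)\mu .
\end{equation}
We call $Z_e$ \textit{formally stable} if there is $c>0$ such that, for all such $\xi$,
\begin{equation}\label{coercive}
\delta W(\xi)\ge c\int_\cD\big(|\Q|^2+(\xi\cdot\nabla p)^2+(\dv\xi)^2\big)\mu .
\end{equation}
Our equilibria have $S=0$ and $p>0$. Hence \eqref{coercive} bounds all the linearized fields on the orbit in $L^2$, for all time.

A \textit{descent curve} is a family $Z_\delta=\eta_\delta\cdot Z_e$, $0<\delta\le\delta_0$, with the following properties. The $\eta_\delta$ are volume preserving diffeomorphisms that depend smoothly on $\delta$, are isotopic to the identity, and are supported in interior sets of volume $O(\delta^2)$. They satisfy
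\begin{equation}\label{small}
|\eta_\delta-\mathrm{id}|\le C\delta,\qquad |\nabla^k(Z_\delta-Z_e)|\le C_k\delta^{1-k}\quad(k\ge0).
\end{equation}
Finally, $W(Z_\delta)$ is strictly decreasing and
\begin{equation}\label{descent}
W(Z_\delta)=W(Z_e)-K\delta^4+O(\delta^5),\qquad K>0 .
\end{equation}
In particular $Z_\delta$ is bounded in $C^1$, and it tends to $Z_e$ in $C^\beta$ for $\beta<1$ and in $H^r$ for $r<2$.

\begin{theorem}\label{main}
There are a smooth solid torus of revolution $\cD\subset\mathbb R^3$ and a smooth axisymmetric static equilibrium in $\overline\cD$, with $p>0$, $\B\neq0$ and nested flux surfaces around a circular axis, such that:
\begin{itemize}
\item[\bf i] the equilibrium is formally stable, with no symmetry imposed on $\xi$;
\item[\bf ii] it has a descent curve.
\end{itemize}
\end{theorem}

The phenomenon is not limited to a neighborhood of marginal stability. The standard local model of a tokamak, recalled in \S\ref{sec:sa}, has two parameters, the shear $s$ and the pressure gradient $\alpha$. For large $\alpha$ it enters the \textit{second region of stability}; see \citet{GC}.

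\begin{theorem}\label{second}
For every $s>0$ there is $\alpha_0(s)$ such that the following hold for all $\alpha\ge\alpha_0(s)$.
\begin{itemize}
\item[\bf i] The $s$--$\alpha$ model is strictly ballooning stable.
\item[\bf ii] Every axisymmetric equilibrium with a flux surface sufficiently close to this model has a descent curve.
\item[\bf iii] There are formally stable equilibria in toroidal shells all of whose flux surfaces are as close to this model as desired.
\end{itemize}
\end{theorem}

These are statements about the energy. They exclude a stability proof by any energy-Casimir function in the topologies above (Corollary \ref{cor}). We do not claim that solutions of \eqref{MHD} actually leave a fixed neighborhood of the equilibrium.

\section{Retracing Flux Tubes}

This section gives a necessary condition for a local minimum that applies to every smooth equilibrium. Let $\Pi=p+|\B|^2/2$, so that $\nabla_\B\B=\nabla\Pi$. If $\eta=\mathrm{id}+\vv$ preserves volume, then
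\begin{equation}\label{exact}
W(\eta\cdot Z_e)-W(Z_e)=\int_\cD\Big(\frac12|\nabla_\B\vv|^2+\Pi\circ\eta-\Pi-\nabla\Pi\cdot\vv\Big)\mu .
\end{equation}
Indeed, the internal energy is unchanged, and the new field at $\eta(x)$ is $(\B+\nabla_\B\vv)(x)$. Moreover $\int\B\cdot\nabla_\B\vv=-\int\nabla\Pi\cdot\vv$ and $\int\Pi\circ\eta=\int\Pi$. The pressure is used in the same way for the Euler equations by \citet{Br}.

Take an embedded compact segment of a field line in the interior of $\cD$. Near it choose flow box coordinates $\Psi(w_1,w_2,\tau)$ in which the segment is $\{w=0\}$, $\B=\partial_\tau$, and $\mu$ has constant density. Linear changes of $w$ preserve these properties. For a vector field $\vv=x\,\partial_{w_1}+a\,\partial_{w_2}+t\,\partial_\tau$ along the segment, vanishing near its ends, define the \textit{tube action}
\begin{equation}\label{action}
\mathcal A(\vv)=\int\big(|\nabla_\B\vv|^2+\nabla^2\Pi(\vv,\vv)\big)d\tau=\int\big(|[\B,\vv]|^2+\omega(\vv,[\B,\vv])\big)d\tau .
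\end{equation}
To see the second equality, put $M\vv=\nabla_\vv\B$ and let a dot denote $d/d\tau$. Then $\nabla^2\Pi=\dot M+M^2$, $[\B,\vv]=\dot\vv-M\vv$ and $\omega(\vv_1,\vv_2)=M\vv_1\cdot\vv_2-\vv_1\cdot M\vv_2$. It remains to integrate $\vv\cdot\dot M\vv$ by parts.

The pair $(x,a)$ is a loop in the space of field lines. We consider loops that return along their own track.

\begin{definition}\label{retr}
A pair $(x,a)$ of smooth compactly supported functions is \textbf{retracing} if $a=\tilde f(x)$ on a compact interval $I$ and $a=f(x)$ off $I$. Here $f,\tilde f$ are smooth, $f(0)=0$, and there is $\ell>0$ such that $\tilde f=f$ on $(-\infty,\ell]$ and $x<\ell$ at the ends of $I$. The case $\tilde f=f$ is allowed.
\end{definition}

Such a loop encloses no area: $\int x\,da=0$. Linear ballooning theory corresponds to $a=\text{const}\cdot x$.

\begin{theorem}\label{tube}
If $\mathcal A(\vv)<0$ for some $\vv$ whose components $(x,a)$ are retracing, then $Z_e$ has a descent curve.
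\end{theorem}

\begin{proof}
\textit{Step 1: a thin tube.} Let $\nu,r>0$ be small. Choose a cutoff $\chi_1$ equal to $1$ on $[-1,1]$, supported in $[-1-\sqrt\nu,1+\sqrt\nu]$, with $|\chi_1'|\le2/\sqrt\nu$. Choose $\chi_2\in C_c^\infty(-1,1)$ with $\chi_2(y)=y$ for $|y|\le\nu$, $|\chi_2|\le2\nu$ and $\int_{|y|>\nu}\chi_2'^2\le C\nu^2$. For $\lambda\in\mathbb R$ put
\[
H_\lambda(w)=r\,\chi_1\Big(\frac{w_1-\lambda}r\Big)\chi_2\Big(\frac{w_2-f(w_1)}r\Big),
\]
\[
C_\lambda=\{|w_1-\lambda|\le r,\ |w_2-f(w_1)|\le\nu r\}.
\]
The set $C_\lambda$ has area $4\nu r^2$. For bounded $\lambda$,
\begin{equation}\label{offcore}
\int_{\mathbb R^2\setminus C_\lambda}|\nabla H_\lambda|^2\le C\nu^{3/2}r^2\le C\sqrt\nu\,|C_0| .
\end{equation}
Let $\phi_\lambda$ be the area preserving isotopy generated by $(\partial_2H_\lambda,-\partial_1H_\lambda)$, with $\phi_0=\mathrm{id}$. This field equals $(1,f'(w_1))$ on $C_\lambda$. Hence $\phi_\lambda(C_0)=C_\lambda$ and
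\[
\phi_\lambda(w)-w=\big(\lambda,\ f(w_1+\lambda)-f(w_1)\big)\qquad(w\in C_0).
\]
Define $\tilde\phi_\lambda$ in the same way from $\tilde f$. It equals $\phi_\lambda$ for $\lambda\le\ell-2r$. Set $\Phi_\tau=\tilde\phi_{x(\tau)}$ on $I$ and $\Phi_\tau=\phi_{x(\tau)}$ off $I$. For small $r$ this is a smooth family, equal to the identity near the ends of the segment.

For each $w$ let $\vv_w$ be the field along the segment with components
\[
\big(\Phi_\tau(w)-w,\ t(\tau)\,\partial_2H_0(w)\big).
\]
If $w\in C_0$, then $\vv_w=\vv+O(r)$ in $C^1$. By the Poincar\'e inequality, $|\mathcal A(\vv_w)|$ is at most a constant times the squared $L^2$ norm of the $\tau$-derivative of these components. Since $\Phi_\tau$ preserves area, \eqref{offcore} bounds the integral of this quantity over $w\notin C_0$ by $C\sqrt\nu\,|C_0|$. Therefore
\[
\int_{\mathbb R^2}\mathcal A(\vv_w)\,dw=|C_0|\big(\mathcal A(\vv)+O(r)+O(\sqrt\nu)\big).
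\]
Fix $r$ and $\nu$ so that this is negative.

\textit{Step 2: scaling.} The field $\mathbf V=t\,\partial_2H_0\,\partial_\tau-\dot t\,H_0\,\partial_{w_2}$ is divergence free and compactly supported. With $\Phi(w,\tau)=(\Phi_\tau(w),\tau)$ and $\Psi_\delta(w,\tau)=\Psi(\delta w,\tau)$, define
\[
\eta_\delta=\Psi_\delta\circ\Phi\circ\exp(\delta\mathbf V)\circ\Psi_\delta^{-1},
\]
extended by the identity. It preserves volume and its support has volume $O(\delta^2)$. Multiplying $x$ and $t$ by a factor in $[0,1]$ gives an isotopy to the identity.

The map $(\eta_\delta-\mathrm{id})\circ\Psi_\delta$ has fixed compact support and is smooth in $(\delta,w,\tau)$ up to $\delta=0$. It equals $\delta\vv_w(\tau)+O(\delta^2)$. Since $\B=\partial_\tau$, the map $(Z_\delta-Z_e)\circ\Psi_\delta$ is also $\delta$ times a smooth map. This gives \eqref{small}. By \eqref{exact}, $W(Z_\delta)-W(Z_e)$ is $\delta^4$ times a smooth function of $\delta$ whose value at $0$ is a positive multiple of $\int\mathcal A(\vv_w)dw$. This gives \eqref{descent} and strict monotonicity for small $\delta$.
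\end{proof}

\section{Axisymmetric Equilibria}

We now express $\delta W$ and $\mathcal A$ through one quadratic form. Let $R,\varphi,x_2$ be cylindrical coordinates. The field $\B=\pm\nabla\psi\times\nabla\varphi+F(\psi)\nabla\varphi$ is an equilibrium with pressure $p(\psi)$ when the Grad-Shafranov equation holds:
\begin{equation}\label{GS}
R\,\partial_R(R^{-1}\partial_R\psi)+\partial_{x_2}^2\psi=-R^2p'-FF' .
\end{equation}
Where $F>0$ and the level curves of $\psi$ are regular and closed, there is an angle $\theta$ in the meridian plane such that, for a suitable orientation,
\[
\mu=\cJ\,d\psi\wedge d\theta\wedge d\varphi,\qquad \B=\cJ^{-1}D,\qquad D=\partial_\theta+q(\psi)\partial_\varphi,\qquad \cJ=qR^2/F .
\]
Here $q>0$ is the \textit{safety factor}, and we call $\sigma=q'/q$ the \textit{shear}. From $\mathbf i_\B\omega=\mathbf dp$ we get
\[
\omega=F'\,d\psi\wedge d\varphi-\Gamma\,d\psi\wedge d\theta,\qquad\Gamma=\cJ p'+qF' .
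\]
Define quadratic forms in the variables $X,P,E,N$ by $L_0=2XE-\sigma X^2$ and
\begin{equation}\label{L}
\begin{aligned}
\mathcal L&=\cJ^{-1}|P\partial_\psi+E\partial_\theta-ND|^2+2\cJ p'XN-\Gamma L_0+p'(\cJ_\psi-\sigma\cJ)X^2,\\
L&=\mathcal L|_{N=0}.
\end{aligned}
\end{equation}

\begin{lemma}\label{density}
Let $\xi=X\partial_\psi+Y\partial_\theta$, and put $P=DX$, $E=DY+\sigma X$ and $N=\partial_\psi X+\partial_\theta Y+\sigma X$. Then $\cJ\Q=P\partial_\psi+E\partial_\theta-ND$. Up to terms of the form $D(\cdot)$,
\[
\cJ\big(|\Q|^2+\omega(\xi,\Q)+(\xi\cdot\nabla p)\dv\xi\big)=\mathcal L,\qquad \cJ\mu(\B,\xi,\Q)=qL_0 .
\]
\end{lemma}

\begin{proof}
We have $\Q=[\B,\xi]-\B\dv\xi$, $[D,\xi]=P\partial_\psi+E\partial_\theta-\sigma XD$ and
\begin{equation}\label{N}
N=\dv\xi+\sigma X-\xi(\log\cJ).
\end{equation}
These give the formula for $\Q$. Next,
\begin{align*}
\cJ\omega(\xi,\Q)&=-\Gamma(XE-YP)+\cJ p'XN,\qquad \cJ\mu(\B,\xi,\Q)=q(XE-YP),\\
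\cJ p'X\dv\xi&=\cJ p'XN+p'(\cJ_\psi-\sigma\cJ)X^2+p'\cJ_\theta XY .
\end{align*}
Conclude with $XE-YP=L_0-D(XY)$ and $D\Gamma=p'\cJ_\theta$.
\end{proof}

\paragraph{The two criteria.} Fix a flux surface with $\sigma\ne0$. The coefficients of $L$ are then periodic functions of $\theta\in\mathbb R$. For functions $X,a$ of $\theta$ put
\[
I_L(X,a)=\int_{\mathbb R}L(X,\,X',\,a'-\sigma\theta X')\,d\theta .
\]
The surface is \textit{strictly ballooning stable} if there is $c>0$ such that, for all $\theta_0$ and all $X\in C_c^\infty(\mathbb R)$,
\begin{equation}\label{ball}
I_L(X,\sigma\theta_0X)\ge c\int\big(X^2+(1+(\theta-\theta_0)^2)X'^2\big)d\theta .
\end{equation}
By density \eqref{ball} then holds on the Hilbert space $\mathcal H$ of functions for which the right side is finite. By periodicity it suffices to take $\theta_0\in[0,2\pi]$. We say that the surface \textit{releases energy} if $I_L(X,a)<0$ for some retracing pair.

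Both properties persist under small changes of $\sigma$ and uniformly small changes of the coefficients of $L$. They are also unchanged if $L$ is replaced by $c_1L+c_2L_0$ with constants $c_1>0$ and $c_2$. Indeed, $L_0=2Xa'-(\sigma\theta X^2)'$ integrates to zero on retracing pairs.

\begin{proposition}\label{release}
If some flux surface releases energy, the equilibrium has a descent curve.
\end{proposition}

\begin{proof}
Since $\sigma\neq0$ and the condition is open, we may assume that the surface is interior and that $q$ is irrational on it. Every compact segment of the field line $\varphi=q\theta$ is then embedded.

Along this line put $Y=a-\sigma\theta X$, $\xi=X\partial_\psi+Y\partial_\theta$ and $\vv=\xi+t\B$. The field line labels $\psi$ and $\varphi-q\theta$ have derivatives $X$ and $-qa$ along $\vv$. So $\vv$ has transverse components $(X,a)$ in suitable flow box coordinates.

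We have $[\B,\vv]=[\B,\xi]+\dot t\,\B$ and $\omega(t\B,[\B,\vv])=tp'\dot X$. The latter has the same integral as $-\dot t\,p'X$. Thus \eqref{action} is the integral of the first expression in Lemma \ref{density}, with $-\dot t$ in place of $\dv\xi$ and $d\tau=\cJ d\theta$. The same computation gives $\mathcal A(\vv)=\int\mathcal L\,d\theta$, with $E=a'-\sigma\theta X'$ and $N$ defined by \eqref{N}.

We may prescribe $N\in C_c^\infty$ and solve for $t$. Compact support of $t$ fixes only the number $\int\cJ N\,d\theta$. Spread $N$ over a long interval disjoint from the support of $X$, so that $\int N^2$ is arbitrarily small. Then $\mathcal A(\vv)=I_L(X,a)+O(\int N^2)<0$, and Theorem \ref{tube} applies.
\end{proof}

\section{The $s$--$\alpha$ Model}\label{sec:sa}

In this section we separate the two criteria. The $s$--$\alpha$ model has shear $\sigma=s>0$ and
\[
L_{s,\alpha}=P^2+(E+\alpha\sin\theta\,P)^2+\alpha\cos\theta\,(2XE-sX^2)-\alpha(\cos\theta-\alpha\sin^2\theta)X^2 .
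\]
It is derived from \eqref{GS} in \S\ref{sec:eq}. A flux surface is \textit{close to the model} if $\sigma$ is close to $s$ and the coefficients of some $c_1L+c_2L_0$, $c_1>0$, are uniformly close to those of $L_{s,\alpha}$.

Write $I$ for $I_{L_{s,\alpha}}$ and put $y=(s\theta-\alpha\sin\theta)X-a$. Then $E+\alpha\sin\theta\,X'=-(y'-sX)-\alpha\cos\theta\,X$. Dropping the term $-\alpha^2(\sin\theta\cos\theta\,X^2)'$, we find
\[
I=\int X'^2+(y'-sX)^2-(1+s)\alpha\cos\theta\,X^2 .
\]
For a retracing pair, $\int Xa'=0$ reads $\int\alpha\cos\theta\,X^2=\int(sX^2-2Xy')$. Hence
\begin{equation}\label{star}
I=\int X'^2+y'^2+2Xy'-sX^2=\int X'^2+y'^2-\alpha\cos\theta\,X^2 .
\end{equation}
For $a=s\theta_0X$ we have $y=\Lambda X$, where $\Lambda=s(\theta-\theta_0)-\alpha\sin\theta$. With $\Omega=1+\Lambda^2$ and $z=\sqrt\Omega\,X$, formula \eqref{star} becomes the ballooning form of \citet{CHT78}:
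\begin{equation}\label{b}
b=\int\Omega X'^2-\alpha(\cos\theta+\Lambda\sin\theta)X^2=\int z'^2-Vz^2,\qquad V=\frac{\alpha\cos\theta}\Omega-\frac{\Lambda'^2}{\Omega^2}.
\end{equation}
Let $\mathcal S$ be the set of $(s,\alpha)$, $s>0$, for which the model is strictly ballooning stable, and let $\mathcal R$ be the set for which it releases energy. Both are open. By Hardy's inequality $\int X^2\le4\int(\theta-\theta_0)^2X'^2$, the set $\mathcal S$ contains the half line $\alpha=0$.

\begin{theorem}\label{sa}
The following hold.
\begin{itemize}
\item[\bf i] Every boundary point of $\mathcal S$ with $\alpha>s>0$ lies in $\mathcal R$.
\item[\bf ii] The component of $\mathcal S$ containing the half line $\alpha=0$ meets $\mathcal R$.
\item[\bf iii] For each $s>0$, $(s,\alpha)\in\mathcal R$ for all large $\alpha$.
\item[\bf iv] For each $s>0$, $(s,\alpha)\in\mathcal S$ for all large $\alpha$.
\end{itemize}
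\end{theorem}

\begin{proof}
\textbf{i.} By Hardy's inequality the squared norm of $\mathcal H$ is equivalent to $\int z'^2+\int_{-1}^1z^2$, and it controls $\int z^2/(1+\theta^2)$. One integration by parts gives $V_1(\theta):=\int_\theta^\infty V=O(\theta^{-2})$ as $\theta\to+\infty$, and similarly at $-\infty$. Near infinity $\int Vz^2$ can thus be replaced by $2\int V_1zz'$, so it is a compact form on $\mathcal H$. Consequently $b$ is coercive as soon as it is positive definite. It also depends continuously on $(s,\alpha,\theta_0)$ in norm.

At a boundary point of $\mathcal S$ there is therefore a $\theta_0$ for which $b\ge0$ has a null vector $X\ne0$. This function is analytic and satisfies
\begin{equation}\label{EL}
z''=-Vz,\qquad(\Omega X')'=-\alpha(\cos\theta+\Lambda\sin\theta)X .
\end{equation}
Since $(z'-V_1z)'=-V_1z'$ and $z'-V_1z$ is square integrable at $+\infty$,
\[
z'=V_1z+\int_\theta^\infty V_1z' .
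\]
From $z'\in L^2$ and $z=O(\theta^{1/2})$ we get $z'=O(\theta^{-3/2})$. Hence $z$ has a limit $z_\infty$, and then $z'=O(\theta^{-2})$. If $z_\infty=0$, the same formula gives $m(\theta)\le Cm(\theta)/\theta$ for $m(\theta)=\sup_{t\ge\theta}t^{3/2}|z'(t)|$, which forces $z\equiv0$. So we may assume $z_\infty>0$, and
\[
\Lambda X'/X=\alpha\cos\theta-s+O(1/\theta).
\]
As $\alpha>s$, the function $X$ has positive strict local maxima $\theta_j\to\infty$, and $\cos\theta_j\to s/\alpha\ne0$. At these points \eqref{EL} gives
\[
y''+X'=\alpha\sin\theta\,X+\Lambda X''=\alpha X(\sin\theta-\Lambda\cos\theta)/\Omega ,
\]
which is nonzero for large $j$.

Fix such a $j$ and a small interval $J$ around $\theta_j$ on which $y''+X'$ has one sign. Choose $\ell\in(0,X(\theta_j))$ larger than the values of $X$ at the ends of $J$. Let $f$ be smooth, zero on $(-\infty,\ell]$ and positive beyond, and set $a=s\theta_0X+\lambda\mathbf 1_Jf(X)$. By \eqref{star},
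\[
I(X,a)=2\lambda\int_J(y''+X')f(X)\,d\theta+O(\lambda^2),
\]
where $y=\Lambda X$. This is negative for some $\lambda$. Cutting $X$ off far from $J$ changes it little in $\mathcal H$ and gives a retracing pair with $I<0$.

\medskip
\textbf{ii.} We first show that $(s,\alpha)\in\mathcal S$ when $s$ is small and $0\le\alpha\le2s$. Put $\hat z=z'+\alpha\sin\theta\,z/\Omega$. Expanding and integrating by parts,
\[
b=\int\hat z^2+\big(\Lambda'^2-\alpha^2\sin^2\theta-2\alpha\sin\theta\,\Lambda\Lambda'\big)\frac{z^2}{\Omega^2}=\int\hat z^2+(s^2+m_1'+\Lambda m_2')\frac{z^2}{\Omega^2},
\]
where $m_1=\frac12\alpha^2\sin2\theta-2s\alpha\sin\theta$ and $m_2=2s\alpha\cos\theta-\frac12\alpha^2\cos2\theta$ are $O(s^2)$. We have
\[
|(z^2/\Omega^2)'|+|(\Lambda z^2/\Omega^2)'|\le C\big(|z\hat z|/\Omega+sz^2/\Omega^2\big).
\]
A second integration by parts gives $b\ge(1-Cs)\int(\hat z^2+s^2z^2/\Omega^2)$. So $b$ is positive definite, hence coercive, for every $\theta_0$.

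Next take $\alpha=s$ large, $\theta_0=0$ and $z\equiv1$. With $\phi=\arctan\Lambda$ and $\alpha\cos\theta=s-\Lambda'$, we get $b=\int(\phi'^2+\phi'-s/\Omega)$. Since $1-\cos\theta\le C|\theta-\sin\theta|^{2/3}$, we have $0\le\phi'\le Cs^{1/3}$. Also $\int\phi'=\pi$, and $\Omega\le2$ for $|\theta|\le s^{-1/3}$. Thus $b\le Cs^{1/3}+\pi-s^{2/3}<0$. By continuity there is a point $(s_2,\alpha_2)\notin\mathcal S$ with $\alpha_2>s_2$.

For small $s_1$, join $(s_1,0)$ to $(s_1,2s_1)$ and then to $(s_2,\alpha_2)$ by segments. This path first leaves $\mathcal S$ at a point with $\alpha>s$. By \textbf{i} that point is in the open set $\mathcal R$, and so are the points just before it.

\medskip
\textbf{iii.} On $T=[-\pi/2,3\pi/2]$ let $X_0=1+\sin\theta$. For $y_0=\cos\theta\in H^1_0(T)$,
\[
\int_TX_0'^2+y_0'^2+2X_0y_0'-sX_0^2=\pi+\pi-2\pi-3\pi s<0 .
\]
Replace $y_0$ by a smooth function supported in the interior of $T$ for which this integral is still negative, and let $w=y_0/X_0$. Define
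\[
X=\Big(X_0+\frac{w-s(\theta+\pi/2)}\alpha\Big)_+\ \text{ on }T,\qquad a=\Big(\alpha-\frac{s\pi}2\Big)X-\alpha X^2,
\]
with $X=0$ off $T$. Then $X\in H^1(\mathbb R)$, and substitution gives exactly $y=wX$. As $\alpha\to\infty$, $(X,y)\to(X_0,y_0)$ in $H^1(T)$. Hence $I<0$ for large $\alpha$, by the first expression in \eqref{star}. Smoothing $X$ while keeping the same parabola $a=f(X)$ gives a retracing pair with $I<0$.

\medskip
\textbf{iv.} Write $\Lambda=\alpha(k-\sin\theta)$ with $k=s(\theta-\theta_0)/\alpha$. For a smooth function $g$, subtract $(g(k)y^2/\alpha)'$ from the first integrand in \eqref{star}. Then $b=\int e_g$, where
\[
e_g=X'^2+y'^2+2\big[1-g(k)(k-\sin\theta)\big]Xy'-s\big[1+g'(k)(k-\sin\theta)^2\big]X^2 .
\]

To choose $g$, regard $k>1$ as a constant. Put $G=1/(k-\sin\theta)$ and let $\langle\cdot\rangle$ be the mean over a period. Then $m:=\langle G\rangle=(k^2-1)^{-1/2}$ and $\langle G^2\rangle=-m'$. The quantity $\Sigma=\langle G_\theta^2\rangle-\langle(G-m)^2\rangle$ is positive by the strict Wirtinger inequality. Rescaling near $\theta=\pi/2$ shows that $\Sigma\ge c(k-1)^{-5/2}$ for $k$ near $1$.

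Let $\chi$ equal $1$ near $0$ and vanish on $[1,\infty)$. Put
\[
g=m+g_1,\qquad g_1=\frac s{2k}-\chi\Big(\frac{k-1}\varepsilon\Big)m .
\]
For $k\ge1+\varepsilon$ we have $-g_1^2-sg_1'=s^2/4k^2$. For $k\le1+\varepsilon$ we have $g_1^2+s|g_1'|\le C(k-1)^{-3/2}$, with $C$ independent of $\varepsilon$. Thus, for small $\varepsilon$ and all $k>1$,
\begin{equation}\label{cell}
\big\langle G_\theta^2-(G-g)^2-s(G^2+g')\big\rangle=\Sigma-g_1^2-sg_1'>0 .
\end{equation}
Since $g=s/2k$ near $k=1$, it extends to a smooth odd function on $\mathbb R$. By symmetry the left side of \eqref{cell} is also positive for $k<-1$. Both $kg$ and $-k^2g'$ tend to $1+s/2$ at infinity.

We claim that there is $c>0$ such that, for large $\alpha$, all $\theta_0$ and every period $T=[2\pi j,2\pi j+2\pi]$,
\[
\int_Te_g\ge c\int_T(X^2+X'^2+y'^2)\qquad(X\in H^1(T),\ y=\Lambda X).
\]
Summing over $j$ and using $\Lambda X'=y'-\Lambda'X$ then gives \eqref{ball}.

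If the claim fails, translate to $T=[0,2\pi]$. We get a sequence with $\alpha\to\infty$, $\int_T(X^2+X'^2+y'^2)=1$ and $\limsup\int_Te_g\le0$. Along a subsequence, $k$ tends uniformly to a constant $k_*\in[-\infty,\infty]$, $X\to X_*$ uniformly and weakly in $H^1$, and $y'\rightharpoonup v$ in $L^2$. The coefficients of $e_g$ converge uniformly. If $X_*=0$, then $\int_Te_g\to1$, a contradiction. So $X_*\neq0$.

The derivative of $(k-\sin\theta)X=y/\alpha$ tends to zero in $L^2$. If $k_*$ is finite, $(k_*-\sin\theta)X_*$ is therefore a nonzero constant. Then $|k_*|>1$ and $X_*$ is a multiple of $G$. Minimizing pointwise over $v$ and using \eqref{cell} gives $\liminf\int_Te_g>0$. If $k_*$ is infinite, $X_*$ is constant and the limiting integrand is $v^2-sX_*v+s^2X_*^2/2\ge s^2X_*^2/4$. Both cases are contradictions.
\end{proof}

\begin{remark}\rm
The choice $w=0$ in \textbf{iii} gives explicit parameters. With $e=s/\alpha\le1/6$ we have $y=0$, $\int X'^2\le\pi(1+2e^2)$ and $\int XX_0\ge3\pi-2\pi^2e$. Hence $\int X^2\ge3\pi(1-2\pi e/3)^2$. It follows that $\mathcal R$ contains the whole region $s\ge1$, $\alpha\ge6s$.
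\end{remark}

\section{Construction of the Equilibria}\label{sec:eq}

We realize a path in the $(s,\alpha)$ plane by a thin layer at the edge of a force free core. Varying the profiles in a thin layer is a device of \citet{GC}; here we need exact solutions.

By Theorem \ref{sa}\,\textbf{ii} there is a smooth path $(s(\zeta),\alpha(\zeta))$, $\zeta\le1$, with these properties: it is zero for $\zeta\le1/4$; it has $\alpha=0$ and $s\ge0$ for $\zeta\le1/2$; it lies in $\mathcal S$ for $1/2\le\zeta\le1$; and it ends in $\mathcal R$.

We use four small positive parameters, chosen in this order: a triangularity $d$, an inverse aspect ratio $\epsilon$, a layer width $h$, and an inverse toroidal field $\kappa$. Put $R=1/\epsilon+x_1$ and $x_1+ix_2=re^{i\vartheta}$. With $s,\alpha$ evaluated at $\zeta=(\psi-\frac12)/h$, define
\[
p'=-\frac{\epsilon\alpha}2,\qquad FF'=-2+\kappa^2\psi+s+\frac\alpha{2\epsilon},\qquad F(0)=\frac2\kappa .
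\]
Choose the additive constant so that $p>0$, and set $S=0$, $\rho=p^{1/\gamma}$. Equation \eqref{GS} becomes
\begin{equation}\label{GS2}
\Delta\psi-\frac\epsilon{1+\epsilon x_1}\partial_1\psi+\kappa^2\psi=2-s+\alpha\Big(x_1+\frac\epsilon2x_1^2\Big).
\end{equation}

\paragraph{The core.} For $\psi\le1/2$ the right side is $2$. Take $\psi=f_0(x_1)+f_2(x_1)x_2^2$, where
\[
\mathsf Lf_2=0,\quad f_2(0)=\tfrac12,\quad f_2'(0)=-3d;\qquad \mathsf Lf_0=2-2f_2,\quad f_0(0)=f_0'(0)=0,
\]
and $\mathsf L=\partial_1^2-\epsilon(1+\epsilon x_1)^{-1}\partial_1+\kappa^2$. This solution is analytic in $x$ and in $(d,\epsilon,\kappa)$. At $\epsilon=\kappa=0$ it equals $r^2/2+dr^3\cos3\vartheta$. For small parameters its level curves in $r<2$ up to $\psi=1/2$ are convex and nested around the origin. In the core $p'=0$ and $F'=-\kappa$, so
\begin{equation}\label{beltrami}
\omega=\kappa\,\mathbf i_\B\mu,\qquad\Gamma=-\kappa q .
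\end{equation}

\paragraph{The layer.} For $1/2\le\psi\le\psi_w:=1/2+h$ we solve for $r=r(\psi,\vartheta)$. Equation \eqref{GS2} takes the form
\begin{equation}\label{hodo}
r_{\psi\psi}=\mathcal F+\frac{r_\psi^3}{1+r_\vartheta^2/r^2}\Big(s-\alpha\big(x_1+\tfrac\epsilon2x_1^2\big)\Big).
\end{equation}
Here $\mathcal F$ is affine in $r_{\psi\vartheta},r_{\vartheta\vartheta}$, is analytic in $(\psi,\vartheta,r,r_\psi,r_\vartheta,d,\epsilon,\kappa)$, and does not involve $s,\alpha$. So $\mathbf r=(r,r_\psi,r_\vartheta)$ satisfies a quasilinear system $\partial_\psi\mathbf r=A_1\partial_\vartheta\mathbf r+A_0$. The core supplies analytic data at $\psi=1/2$.

We apply the Cauchy-Kovalevskaya theorem in the form of \citet{Ni}. Suppose that $A_0,A_1$ are continuous in $\psi$, and are holomorphic and bounded in $\vartheta$, $\mathbf r$ and the parameters on a fixed complex neighborhood of the data. Then there is a unique solution, holomorphic and bounded on a smaller neighborhood, on a $\psi$-interval that depends only on the bounds and the neighborhoods.

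These are independent of $h$, because $s$ and $\alpha$ are bounded. For small $h$ the solution therefore exists on the whole layer. It is smooth in $\psi$ by \eqref{hodo}, and it agrees with the core solution near $\psi=1/2$ by uniqueness. Moreover $\mathbf r$ and its $\vartheta$-derivatives vary by $O(h)$ across the layer. We obtain a smooth equilibrium in the solid torus $\cD$ bounded by the surface $\psi=\psi_w$.

\paragraph{The coefficients.} Choose the sign of the poloidal field so that it turns in the direction of increasing $\vartheta$. Then $q=F\bar q$ and $\cJ=R^2\bar q$, where
\[
\bar q=\frac1{2\pi}\oint\frac{rr_\psi}R\,d\vartheta,\qquad\theta=\int_0^\vartheta\frac{rr_\psi}{R\,\bar q}\,d\vartheta .
\]
Also $\Gamma=\bar q(R^2p'+FF')$ and $\sigma=\bar q'/\bar q+FF'/F^2$. Hence, away from the axis, $\kappa q$, $\sigma$ and the coefficients of $L$ extend smoothly to $\kappa=0$.

\begin{lemma}\label{coeff}
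Let $d$, then $\epsilon$, then $h$ be sufficiently small. There is $\psi_1<1/2$ such that for all small $\kappa\ge0$:
\begin{itemize}
\item[\bf i] every surface $\psi_1\le\psi\le\psi_w$ has $\sigma>0$ and is strictly ballooning stable, with uniform constants;
\item[\bf ii] the surface $\psi=\psi_w$ releases energy.
\end{itemize}
\end{lemma}

\begin{proof}
By openness and compactness it suffices to treat $\kappa=0$ and $1/2\le\psi\le\psi_w$. Let $(d,\epsilon,h)\to0$. All limits below are uniform in $(\zeta,\vartheta)$.

We have $r,r_\psi\to1$, and their $\vartheta$-derivatives tend to zero. So \eqref{GS2} gives $r_{\psi\psi}\to s-1-\alpha\cos\vartheta$, that is, $(rr_\psi)_\psi\to s-\alpha\cos\vartheta$. It follows that
\[
\bar q/\epsilon\to1,\qquad\sigma\to s,\qquad\theta\to\vartheta,\qquad\partial_\psi\theta|_\vartheta\to-\alpha\sin\vartheta .
\]
In terms of the polar unit vectors, the coordinate fields of $(\psi,\theta)$ therefore satisfy $\partial_\theta\to e_\vartheta$ and $\partial_\psi\to e_r+\alpha\sin\theta\,e_\vartheta$. Furthermore $\epsilon\cJ\to1$, $-\Gamma/\epsilon\to2-s+\alpha\cos\theta$, and
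\[
p'(\cJ_\psi-\sigma\cJ)/\epsilon=-\alpha\bar qR\,\partial_\psi R\to-\alpha(\cos\theta-\alpha\sin^2\theta).
\]
Altogether,
\begin{equation}\label{limit}
L/\epsilon-(2-s)L_0\to L_{s,\alpha}.
\end{equation}
This proves \textbf{ii}, and \textbf{i} for $\zeta\ge1/2$.

For $\zeta\le1/2$ we have $p'=0$. Then $L$ is a positive definite form in $(P,E)$ plus a multiple of $L_0$ that is constant on each surface. By Hardy's inequality it is enough to show $\sigma>0$. In the core with $\epsilon=0$,
\[
r^2=2\psi-2d(2\psi)^{3/2}\cos3\vartheta+24d^2\psi^2\cos^23\vartheta+O(d^3).
\]
So the limit of $\bar q'/\epsilon$ at $\psi=1/2$ as $\epsilon\to0$ is $12d^2+O(d^3)>0$. Fix $d$ and then $\epsilon$ so that $\bar q'(1/2)>0$. By \eqref{hodo}, for $\zeta\le1/2$ the value of $\bar q'$ is $\bar q'(1/2)$, plus a positive multiple of $s\ge0$, plus $O(h)$. It is positive for small $h$.
\end{proof}

\section{The Second Variation}

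We now prove formal stability. A strong toroidal field places all nonaxisymmetric displacements in the regime of the ballooning theory of \citet{CHT79}, and we supply the estimates that justify this reduction. The wall controls the axisymmetric displacements.

The first lemma allows an error in the ballooning constraint. In it, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$ and $t=\theta-\theta_0$.

\begin{lemma}\label{relax}
Let $L$ be a quadratic form in $(X,P,E)$ with smooth periodic coefficients, positive definite in $(P,E)$ and satisfying \eqref{ball}. There are $c,M>0$ such that
\[
\int L(U)\,d\theta+M\|Y+\sigma tX\|^2\ge c\|U\|^2,\qquad U=(X,X',Y'+\sigma X),
\]
for all $\theta_0$ and all $X,Y\in H^1(\mathbb R)$. The constants depend only on the two positivity constants, on a bound for $\sigma$, and on the $C^1$ norm of the coefficients.
\end{lemma}

\begin{proof}
We may assume that $G=Y+\sigma tX\in L^2$. For small $c$ the form $L_1=L-2c|U|^2$ is still convex in $(P,E)$, and its integral is still nonnegative on the triples $(X,X',-\sigma tX')$, $X\in\mathcal H$.

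Let a subscript $\ell$ denote convolution with an even nonnegative mollifier of width $\ell$. Then
\[
\int L_1(U)\ge\int L_1(U_\ell)-C\ell\|U\|^2 .
\]
For the terms in $(P,E)$ this follows from Jensen's inequality and the Lipschitz bound on the coefficients. For a term $\beta(\theta)XU_i$ it follows from $\|(\beta X_\ell)_\ell-\beta X\|\le C\ell\|X\|_{H^1}$.

Since $E=G'-\sigma tX'$, we have
\[
e:=\|E_\ell+\sigma tX_\ell'\|\le C\big(\ell\|U\|+\|G\|/\ell\big).
\]
In particular $X_\ell\in\mathcal H$. Comparing $U_\ell$ with $(X_\ell,X_\ell',-\sigma tX_\ell')$ gives $\int L_1(U_\ell)\ge-Ce(\|U\|+e)$. Choose $\ell$ small and then $M$ large.
\end{proof}

\begin{theorem}\label{stable}
If $d,\epsilon,h,\kappa$ are successively chosen small enough, the equilibrium of \S\ref{sec:eq} is formally stable.
\end{theorem}

\begin{proof}
Fix $d$ and $\epsilon$. All constants below are independent of small $\kappa$, and all norms are $L^2$ norms.

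\textit{Step 1: reduction.} Let $\delta W_0$ be \eqref{dW} without its last term. Adding $f\B$ to $\xi$ leaves $\Q$ and $\xi\cdot\nabla p$ unchanged. Since $\Q\cdot\nabla p=\B\cdot\nabla(\xi\cdot\nabla p)$, it changes $\delta W_0$ by $\int\B\cdot\nabla(f\,\xi\cdot\nabla p)=0$. To estimate $\delta W_0$ we may therefore assume that $\xi$ has no $\partial_\varphi$ component. We use the notation of Lemma \ref{density}, and note that $X=0$ on the wall.

The field $\xi\times\B$ is normal to the wall. So its extension by zero has curl equal to the extension of $\Q$ by zero. It differs from the Biot-Savart potential of $\Q$ by a gradient, which is orthogonal to $\Q$. Thus
\begin{equation}\label{helicity}
\Big|\int_\cD\mu(\B,\xi,\Q)\,\mu\Big|\le C\|\Q\|^2 .
\end{equation}
Put $\mathcal Q=\delta W_0-\kappa\int\mu(\B,\xi,\Q)\,\mu$. It suffices to prove
\begin{equation}\label{goal}
\mathcal Q\ge c\|\Q\|^2,\qquad\|X\|_{\{\psi>1/2\}}\le C\|\Q\| .
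\end{equation}
Indeed, \eqref{helicity} and \eqref{goal} give \eqref{coercive} for small $\kappa$, because $p>0$ and $p'=0$ in the core.

By \eqref{beltrami} the integrand of $\mathcal Q$ is $|\Q|^2$ in the core. On $\psi\ge\psi_1$ it can be taken to be $\mathcal L-\kappa qL_0$, with respect to $d\psi\,d\theta\,d\varphi$. In that region
\begin{equation}\label{equiv}
|\Q|^2\asymp|P|^2+|E|^2+\kappa^{-2}|N|^2 .
\end{equation}
All the forms are invariant under rotation. We extend them to Hermitian forms and treat each mode $e^{in\varphi}$ separately, with constants independent of $n$. For such a mode,
\begin{equation}\label{constraint}
\partial_\psi X-inqY=N-E .
\end{equation}

\textit{Step 2: $n=0$.} On the layer, the constants in \eqref{equiv} and the functions $\Gamma$, $\kappa q$, $\sigma$, $p'$, $\cJ$, $\cJ_\psi$ are bounded independently of $h$, since $r$ has bounded second derivatives. By \eqref{constraint} and the wall condition, $\|X\|_{\{\psi>1/2\}}\le Ch\|\Q\|$. Every term of the integrand other than $|\Q|^2$ is supported in the layer and contains a factor $X$. Hence $\mathcal Q\ge(1-Ch)\|\Q\|^2$. Fix $h$ so small that this gives \eqref{goal} and Lemma \ref{coeff} applies. Constants may now depend on $h$.

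\textit{Step 3: a Hardy inequality for $n\ne0$.} Fix $\psi_2\in(\psi_1,1/2)$. We claim that
\begin{equation}\label{hardy}
\|X\|_{\{\psi>\psi_2\}}\le C\|\Q\| .
\end{equation}
Consider one harmonic $e^{i(m\theta+n\varphi)}$ and put $k(\psi)=m+nq$. Then $|k'|\asymp|n|/\kappa$, and
\[
P=ikX,\qquad\partial_\psi(kX)=k(N-E)+nqE .
\]
Where $|k|\ge1$ we have $|X|\le|P|$. The set $K=\{|k|\le1\}\cap[\psi_1,\psi_w]$ is an interval of length $O(\kappa)$. If it meets $[\psi_2,\psi_w]$, it does not reach $\psi_1$. The minimum of $|k|$ on $K$ is then attained at a point $\psi_*$ that is a zero of $k$ or is the wall. In both cases $kX$ vanishes at $\psi_*$ and $|k|\ge c|n||\psi-\psi_*|/\kappa$. Hardy's inequality gives
\[
\|X\|_K\le C\frac\kappa{|n|}\|\partial_\psi(kX)\|_K\le C(\|E\|_K+\|N\|_K).
\]
Summing the squares over $m$ proves \eqref{hardy}.

\textit{Step 4: a local estimate for $n\ne0$.} Put $\tilde L=L-\kappa qL_0$ and $U=(X,P,E)$. Let $\chi(\psi)$ be smooth and supported in a sufficiently short subinterval of $(\psi_2,\psi_w]$. We claim that
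\begin{equation}\label{local}
\int\chi^2\tilde L(U)\ge c\int\chi^2|U|^2-C_\chi\kappa^2\|\Q\|^2,
\end{equation}
where the admissible length is independent of $\kappa$.

Let a star denote values on a fixed surface in that interval. Use $\varrho=q/q_*$ as radial variable and put $\lambda=nq_*$. Then $D=\partial_\theta+i\lambda\varrho$, $\partial_\psi=\sigma\varrho\,\partial_\varrho$ and $|\lambda|\ge c/\kappa$. Define
\[
\tilde X=\chi\varrho\,\frac\sigma{\sigma_*}X,\qquad\tilde Y=\chi\varrho Y,\qquad\tilde U=(\tilde X,\ D\tilde X,\ D\tilde Y+\sigma_*\tilde X).
\]
Extend these by zero to $\varrho\in\mathbb R$. By the wall condition $\tilde X$ is Lipschitz. The components of $\tilde U$ are those of $\chi U$ times factors close to $1$. By \eqref{constraint}, \eqref{equiv} and \eqref{hardy},
\[
G:=\tilde Y-\frac{\sigma_*}{i\lambda}\partial_\varrho\tilde X\qquad\text{satisfies}\qquad\|G\|\le C_\chi\kappa\|\Q\| .
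\]

For $f(\varrho,\theta)$ periodic in $\theta$, put
\[
\hat f(\theta;\theta_0)=\int f(\varrho,\theta)e^{i\lambda\varrho(\theta-\theta_0)}d\varrho,\qquad\theta\in\mathbb R .
\]
This transform takes $D$ to $\partial_\theta$ and $-\partial_\varrho/(i\lambda)$ to multiplication by $\theta-\theta_0$. It commutes with multiplication by periodic functions of $\theta$. Since $\hat f(\theta+2\pi;\theta_0+2\pi)=\hat f(\theta;\theta_0)$, Plancherel's theorem gives
\[
\int_0^{2\pi}\!\!\int_{\mathbb R}|\hat f|^2d\theta\,d\theta_0=\frac{2\pi}{|\lambda|}\int_0^{2\pi}\!\!\int_{\mathbb R}|f|^2d\varrho\,d\theta .
\]
By Lemma \ref{coeff}, we can apply Lemma \ref{relax} with the form $\tilde L_*$ to the real and imaginary parts of the transforms of $\tilde X,\tilde Y$, for almost every $\theta_0$. Integrating in $\theta_0$ yields
\[
\int\tilde L_*(\tilde U)\,d\varrho\,d\theta+M\|G\|^2\ge c\|\tilde U\|^2 .
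\]
Returning to $\tilde L$, $\chi U$ and $d\psi$ costs an arbitrarily small multiple of $\int\chi^2|U|^2$ if the interval is short. This proves \eqref{local}.

\textit{Step 5: summation.} The vector $\partial_\varphi$ is orthogonal to $\partial_\psi$ and $\partial_\theta$, and $q\asymp1/\kappa$. So \eqref{L} gives
\[
\mathcal L-\kappa qL_0\ge\tilde L(U)+c\kappa^{-2}|N|^2-C\kappa^2|U|^2 .
\]
Take a finite partition $\chi_0^2+\sum_j\chi_j^2=1$ in $\psi$, independent of $\kappa$, with $\chi_0$ supported in the core and the other $\chi_j$ as in Step 4. By \eqref{local}, \eqref{hardy} and \eqref{equiv},
\[
\mathcal Q\ge\int\chi_0^2|\Q|^2\mu+c\sum_j\int\chi_j^2\big(|U|^2+\kappa^{-2}|N|^2\big)-C\kappa^2\|\Q\|^2\ge(c'-C\kappa^2)\|\Q\|^2 .
\]
Together with \eqref{hardy} this is \eqref{goal}.
\end{proof}

\section{Applications}

We collect the consequences for ordinary magnetohydrodynamics and then compare with the Yang-Mills case.

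\subsection{Tokamak Equilibria}

\begin{proof}[Proof of Theorem \ref{main}]
The equilibrium of \S\ref{sec:eq} is formally stable by Theorem \ref{stable}. It has a descent curve by Lemma \ref{coeff}\,\textbf{ii} and Proposition \ref{release}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Item \textbf{i} is Theorem \ref{sa}\,\textbf{iv}. Item \textbf{ii} follows from Theorem \ref{sa}\,\textbf{iii}, the openness of energy release, and Proposition \ref{release}.

For \textbf{iii}, solve \eqref{hodo} with the same Cauchy data and with constant $(s,\alpha)$. Keep only the layer, with walls at both ends. By \eqref{limit} its surfaces are as close to the model as desired, and hence strictly ballooning stable. The proof of Theorem \ref{stable} applies with $\psi_1=\psi_2=1/2$ and $\chi_0=0$. Since $X$ now vanishes at both ends, the inner end is treated in Steps 3 and 4 exactly like the outer one.
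\end{proof}

The large safety factor and the thin layer serve to verify \eqref{coercive} for all displacements. Theorem \ref{tube} and Proposition \ref{release} require neither.

\begin{corollary}\label{cor}
The following hold for the formally stable equilibria of Theorems \ref{main} and \ref{second}.
\begin{itemize}
\item[\bf i] Let $\mathcal C$ be any function that is constant on the affine coadjoint orbit of the equilibrium. Then $\mathcal E+\mathcal C$ has no local minimum there in $C^\beta$, $\beta<1$, or in $H^r$, $r<2$, even when restricted to the orbit.
\item[\bf ii] No evolution that starts at rest from $Z_\delta$ and does not increase $\mathcal E$ has $Z_e$ as a limit point in the uniform norm.
\end{itemize}
\end{corollary}

\begin{proof}
The states $(0,Z_\delta)$ lie on the orbit, converge to $(0,Z_e)$ in these norms, and have lower energy. In \textbf{ii}, $W(Z(t))\le W(Z_\delta)<W(Z_e)$ for all $t$, and $W$ is continuous at $Z_e$.
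\end{proof}

Item \textbf{ii} applies to the isentropic equations with viscosity and no resistivity. For them the equilibrium is thus not asymptotically stable in $C^\beta$ on its own orbit. Since the $\eta_\delta$ preserve volume and \eqref{coercive} includes divergence free $\xi$, both theorems also hold for incompressible magnetohydrodynamics.

\subsection{Yang-Mills Magnetohydrodynamics}

The construction rests on the fact that \eqref{exact} controls derivatives in one direction only. In the Yang-Mills model of \citet{GBR} the magnetic field has components $\B^a$, in an orthonormal basis of the Lie algebra, and these can span $\mathbb R^3$. The standard compactness argument of elasticity then restores the energy principle.

Consider the incompressible model on a flat torus. A static equilibrium satisfies $\operatorname{Div}\sum_a\B^a\otimes\B^a=\nabla\Pi$. The energy is gauge invariant, so \eqref{exact} holds with $|\nabla_\B\vv|^2$ replaced by $\sum_a|\nabla_{\B^a}\vv|^2$. The second variation is
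\[
\delta W(\xi)=\int\Big(\sum_a|\nabla_{\B^a}\xi|^2+\nabla^2\Pi(\xi,\xi)\Big)\mu .
\]

\begin{proposition}
Suppose that the $\B^a$ span $\mathbb R^3$ at every point, and that $\delta W(\xi)>0$ for every nonzero divergence free $\xi\in H^1$ of mean zero. Then there is $c>0$ such that every volume preserving $\eta=\mathrm{id}+\vv$ with $\int\vv=0$ and $\|\vv\|_{L^2}$ small raises the energy by at least $c\|\vv\|_{H^1}^2$.
\end{proposition}

\begin{proof}
Otherwise there are nonzero $\vv_n\to0$ in $L^2$ that raise the energy by at most $\|\vv_n\|_{H^1}^2/n$. Along a subsequence, $\xi_n=\vv_n/\|\vv_n\|_{H^1}$ converges to some $\xi$, weakly in $H^1$ and strongly in $L^2$. The identity $\int f\circ\eta_n=\int f$, for smooth $f$, gives $\dv\xi=0$.

Divide \eqref{exact} by $\|\vv_n\|_{H^1}^2$. The pressure term converges to $\frac12\int\nabla^2\Pi(\xi,\xi)$, so $\delta W(\xi)\le0$ by lower semicontinuity. Hence $\xi=0$. The pressure term then tends to zero, and the spanning hypothesis gives $\nabla\xi_n\to0$ in $L^2$. This contradicts $\|\xi_n\|_{H^1}=1$.
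\end{proof}

\end{document}
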